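\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\title{Quasi-arcs from shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Tukia's theorem that arcs in a complete,
doubling, linearly connected metric space can be straightened into local
quasi-arcs. It uses one counting argument and one uniform limit.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A classical way to construct an arc between two points is to join them by
finer and finer chains of connected sets. A theorem of Tukia~\cite{Tukia}
asks for more: in a complete, doubling, linearly connected metric space the
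arc can be taken to be a quasi-arc, and every arc can be approximated by
local quasi-arcs with uniform constants. The purpose of this note is to show
that chains also prove this theorem, provided that one takes every available
shortcut in each chain before refining it.

Tukia worked with subsets of $\mathbb{R}^n$. Bonk and Kleiner~\cite{BK}
transferred his result to metric spaces by means of Assouad's embedding
theorem, and applied it to boundaries of hyperbolic groups.
Mackay~\cite{Mackay} then found a much shorter proof that works directly in
the metric setting, and later adapted it to construct
quasi-circles~\cite{MackayCircles}. His is the simplest earlier proof that we
know, and we prove the theorem in the form that he gave it.

We use the terminology of~\cite{Mackay}. A metric space $(X,d)$ is
{\em $N$-doubling} if $N$ balls of radius $r/2$ always suffice to cover a ball
of radius $r$. It is {\em $L$-linearly connected}, where $L \geq 1$, if any
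two points $x,y$ lie in a compact, connected set of diameter at most
$L\,d(x,y)$.

Write $A[x,y]$ for the subarc of an arc $A$ with endpoints $x$ and $y$. The
arc $A$ is an {\em $\eps$-local $\lambda$-quasi-arc} if
$\diam A[x,y] \leq \lambda\, d(x,y)$ whenever $x,y \in A$ and
$d(x,y) \leq \eps$. It is a {\em $\lambda$-quasi-arc} if the same inequality
holds for all $x,y \in A$. Finally, an arc $J$ {\em $\eps$-follows} $A$ if some
map $p \colon J \to A$, possibly discontinuous, takes endpoints to endpoints
and has the property that every subarc $J[x,y]$ lies in the
$\eps$-neighborhood of $A[p(x),p(y)]$.

\begin{thm}[Tukia]\label{thm-main}
 Given $L$ and $N$, there are $\lambda \geq 1$ and $\alpha > 0$ with the
 following property. If $A$ is an arc in a complete, $N$-doubling,
 $L$-linearly connected metric space, and $\eps > 0$, then the endpoints of
 $A$ are joined by an $\alpha\eps$-local $\lambda$-quasi-arc that
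 $\eps$-follows $A$.
\end{thm}

\begin{cor}[Tukia]\label{cor-main}
 In such a space, any two points are joined by a $\lambda$-quasi-arc, with
 $\lambda$ depending only on $L$ and $N$.
\end{cor}

Like Tukia and Mackay, we first straighten at a single scale
(Proposition~\ref{prop-chain}), and then repeat this along a geometric
sequence of scales (Lemma~\ref{lem-limit}). Both steps are simpler here.

For the first step, we borrow from \cite[Lemma 3.1]{Mackay} the idea of adding
short bridges to connected sets so that they either meet or stay a definite
distance apart. There this is arranged by coloring a net and inducting on the
colors, with a different size of bridge for each color.
(Rajala~\cite[Lemma 2.1]{Rajala} obtains similar gaps between balls by
choosing their radii, and Wildrick~\cite[Proposition 4.3]{Wildrick} proves a
related single-scale statement by minimizing a weighted length.) Our
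observation is that no such preparation is needed. Bridges of a single size
can be added in any order, because no set can receive many of them.

For the second step, we refine chains as in the classical proof of arc-wise
connectedness \cite[Chapter 3]{HY}, and record them as step functions on
$[0,1]$. These converge uniformly, and one pair of estimates shows that the
limit is continuous, traces an arc, and satisfies the quasi-arc inequality.
This replaces the intermediate arcs, the Hausdorff limits and the cut point
argument of~\cite{Mackay}. None of the results cited above is used in the
proof.

\section{Main Results}
\label{sec-main}

From now on $X$ is complete, $N$-doubling and $L$-linearly connected, and we
set
\[
  M = 2N^{\lceil \log_2 (16L) \rceil}, \qquad
  \del = \frac{1}{10LM} \leq \frac{1}{20}.
\]

An {\em $r$-path} from $a$ to $b$ is a finite sequence
$a = x_0, \ldots, x_k = b$ with $d(x_i,x_{i+1}) \leq r$ for all $i<k$. For
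every $r>0$, any two points of a connected set $E$ are joined by an $r$-path
in $E$, since the points that can be reached from a given one form an open
and closed subset of $E$.

A {\em straight chain at scale $r$} from $a$ to $b$ is a sequence of connected
sets $E_0, \ldots, E_m$, its {\em links}, together with {\em marked points}
$y_i \in E_i$, such that $y_0 = a$, $y_m = b$, and
\begin{enumerate}
 \item[(1)] $\diam E_i \leq r$ for all $i$;
 \item[(2)] $E_i \cap E_{i+1} \neq \emptyset$ for all $i<m$;
 \item[(3)] $d(E_i,E_j) \geq 5\del r$ whenever $|i-j| \geq 2$.
\end{enumerate}
Here $d(E,F) = \inf\{d(x,y) : x \in E,\ y \in F\}$.

The following proposition, proved in Section~\ref{sec-shortcuts}, supplies
straight chains.

\begin{prop}\label{prop-chain}
 Let $r>0$. Every $\frac{r}{2L}$-path has a subsequence, retaining the first
 and last terms, which is the sequence of marked points of a straight chain at
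 scale $r$.
\end{prop}

Applied repeatedly, it turns a straight chain into a local quasi-arc. In what
follows, an arc from $a$ to $b$ is always ordered from $a$ to $b$.

\begin{lem}\label{lem-limit}
 Let $y_0, \ldots, y_m$ be the marked points of a straight chain at scale $r$
 from $a$ to $b$, where $a \neq b$. Then there are a $\del r$-local
 $3\del^{-2}$-quasi-arc $J$ from $a$ to $b$ and a non-decreasing map
 $\sigma \colon J \to \{0,\ldots,m\}$ such that $\sigma(a)=0$, $\sigma(b)=m$,
 and $d(x,y_{\sigma(x)}) < 2r$ for all $x \in J$.
\end{lem}

The theorem and its corollary follow at once.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 We may assume that $A$ has distinct endpoints $a$ and $b$. Let $r = \eps/2$.
 By uniform continuity, there is an $\frac{r}{2L}$-path from $a$ to $b$ whose
 terms lie in order along $A$. Apply Proposition~\ref{prop-chain} to this
 path, and Lemma~\ref{lem-limit} to the resulting chain. The map
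 $p \colon J \to A$ given by $p(x) = y_{\sigma(x)}$ is non-decreasing, fixes
 $a$ and $b$, and moves each point less than $\eps$. So each $z \in J[x,y]$ is
 at distance less than $\eps$ from $p(z) \in A[p(x),p(y)]$, and $J$
 $\eps$-follows $A$. This proves the theorem with $\alpha = \del/2$ and
 $\lambda = 3\del^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
 Given $a \neq b$, take a connected set $E_0 \ni a,b$ of diameter at most
 $r = L\,d(a,b)$, and apply Lemma~\ref{lem-limit} to the straight chain
 $E_0, \{b\}$ with marked points $a,b$. We get a $\del r$-local
 $3\del^{-2}$-quasi-arc $J$ with $\diam J \leq 5r$. For the remaining pairs
 $x,y \in J$, those with $d(x,y) > \del r$, we have
 $\diam J[x,y] \leq 5r \leq 3\del^{-2} d(x,y)$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-limit}]
 Let $r_n = \del^n r$. Starting from the given chain $\mathcal{C}_0$, we build
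 a straight chain $\mathcal{C}_n$ at scale $r_n$ from $a$ to $b$ for each
 $n \geq 0$.

 Suppose that $\mathcal{C}_n$ has links $E_0, \ldots, E_\ell$. Put $z_0 = a$
 and $z_{\ell+1} = b$, and pick $z_i \in E_{i-1} \cap E_i$ for
 $1 \leq i \leq \ell$. For $0 \leq i \leq \ell$, choose an
 $\frac{r_{n+1}}{2L}$-path in $E_i$ from $z_i$ to $z_{i+1}$, and give its
 terms the label $i$. Write these paths one after another, keeping repeated
 terms, and apply Proposition~\ref{prop-chain} to obtain $\mathcal{C}_{n+1}$.
 Call a link of $\mathcal{C}_{n+1}$ a {\em child} of $E_i$ if its marked point
 has label $i$; that point then lies in $E_i$.

 Along $\mathcal{C}_{n+1}$ the labels are non-decreasing, and run from $0$ to
 $\ell$. No label is skipped: consecutive marked points of $\mathcal{C}_{n+1}$
 are at most $2r_{n+1}$ apart by (1) and (2), while non-consecutive links of
 $\mathcal{C}_n$ are at least $5r_{n+1}$ apart by (3). So the children of
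 $E_0, \ldots, E_\ell$ form successive non-empty blocks of
 $\mathcal{C}_{n+1}$.

 Partition $[0,1]$ into intervals of positive length, one for each link of
 $\mathcal{C}_0$, in order. Inductively, partition the interval of each link
 in the same way among its children. Let $f_n \colon [0,1] \to X$ be the step
 function that sends the interval of each link of $\mathcal{C}_n$ to the
 marked point of that link. If $t$ is in the interval of a link $E$ of
 $\mathcal{C}_n$, then $f_n(t)$ and $f_{n+1}(t)$ both lie in $E$, so they are
 at most $r_n$ apart. Since $X$ is complete, the maps $f_n$ converge to a map
 $f$ with $f(0)=a$ and $f(1)=b$. Summing a geometric series gives, for $t$ and
 $E$ as above,
 \begin{equation}\label{eq-close}
  d(f(t),f_n(t)) < 2r_n, \qquad
  d(f(t),E) \leq d(f(t),f_{n+1}(t)) < 2r_{n+1}.
 \end{equation}

 Now let $s \leq t$ lie in the intervals of the $i$th and $j$th links of
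 $\mathcal{C}_n$. Combining \eqref{eq-close} with (1), (2) and (3), we find
 that
 \begin{align}
  j-i \leq 1 &\implies \diam f([s,t]) \leq 2r_n + 4r_{n+1} \leq 3r_n,
    \label{eq-near}\\
  j-i \geq 2 &\implies d(f(s),f(t)) > 5r_{n+1} - 4r_{n+1} = r_{n+1}.
    \label{eq-far}
 \end{align}
 For each $n$, \eqref{eq-near} applies once $t-s$ is small enough, so $f$ is
 continuous. By \eqref{eq-far}, it also applies whenever
 $d(f(s),f(t)) \leq r_{n+1}$. Therefore
 \begin{equation}\label{eq-qa}
  d(f(s),f(t)) \leq \del r \implies
  \diam f([s,t]) \leq 3\del^{-2}\, d(f(s),f(t)).
 \end{equation}
 Indeed, if $f(s) \neq f(t)$ we take the $n \geq 0$ for which
 $r_{n+2} < d(f(s),f(t)) \leq r_{n+1}$, and if $f(s) = f(t)$ we let
 $n \to \infty$.

 In particular, $f(s)=f(t)$ only if $f$ is constant on $[s,t]$, so $f$
 traverses an arc, possibly with pauses. (To remove the pauses, put
 $\phi(t) = \int_0^t \diam f([u,t])\,du$. This function is continuous and
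 non-decreasing, and $\phi(s) = \phi(t)$ exactly when $f$ is constant on
 $[s,t]$. Hence $f = g \circ \phi$ for an injective map
 $g \colon [0,\phi(1)] \to X$, which is continuous because $\phi$ is a
 quotient map.) Thus $J = f([0,1])$ is an arc from $a$ to $b$ with
 $J[f(s),f(t)] = f([s,t])$, and \eqref{eq-qa} says that it is a
 $\del r$-local $3\del^{-2}$-quasi-arc.

 Finally, choose $t_x \in f^{-1}(x)$ for each $x \in J$, with $t_a=0$ and
 $t_b=1$, and let $\sigma(x)$ be the index of the link of $\mathcal{C}_0$
 whose interval contains $t_x$. Then $\sigma$ is non-decreasing,
 $\sigma(a)=0$, $\sigma(b)=m$, and
 $d(x,y_{\sigma(x)}) = d(f(t_x),f_0(t_x)) < 2r$ by \eqref{eq-close}.
\end{proof}

\section{Shortcuts and the proof of Proposition~\ref{prop-chain}}
\label{sec-shortcuts}

We join consecutive points of the path by connected sets, and take a shortcut
whenever two non-consecutive sets come too close. A shortcut enlarges a set,
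and so may create the need for further shortcuts. The doubling condition, used
only here, keeps this growth bounded.

\begin{proof}[Proof of Proposition~\ref{prop-chain}]
 Rescale so that $r = 2L$. We are then given a $1$-path, and
 $5\del r = 1/M$.

 We begin with a standard thinning (compare \cite[Lemma 4.5]{Wildrick}). Among
 the subsequences that are $1$-paths and retain the first and last terms, let
 $x_0, \ldots, x_k$ be a shortest one. Then $d(x_i,x_j) > 1$ whenever
 $|i-j| \geq 2$, so a ball of radius $1/2$ contains $x_j$ for at most two
 indices $j$. By doubling, a ball of radius $8L$ is covered by
 $N^{\lceil \log_2 (16L) \rceil} = M/2$ such balls. Hence
 \begin{equation}\label{eq-count}
  \#\{ j : d(x_i,x_j) \leq 5L \} \leq M \quad \text{for every } i.
 \end{equation}

 For $i<k$, let $E_i$ be a connected set of diameter at most $L$ containing
 $x_i$ and $x_{i+1}$, and let $E_k = \{x_k\}$. We keep a list of indices,
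 initially $0, \ldots, k$, and repeat the following move, in any order, for as
 long as it is possible.

 \begin{quote}
  {\em Shortcut from $i$ to $j$.} Suppose that $i<j$ are on the list, are not
  consecutive on it, and satisfy $d(E_i,E_j) < 1/M$. By linear connectedness,
  some connected set of diameter at most $L/M$ meets both $E_i$ and $E_j$. Add
  this set to $E_i$, and delete from the list all indices strictly between $i$
  and $j$.
 \end{quote}

 Each shortcut shortens the list, so the process stops. At every stage $0$ and
 $k$ are on the list, each $E_i$ is connected and contains $x_i$, and sets
 whose indices are consecutive on the list meet. So the sets $E_i$ on the
 final list, marked by the points $x_i$ and renumbered in order, satisfy (2).
 They satisfy (3) because no further shortcut is possible.

 To prove (1), we show by induction that every set has diameter at most $2L$
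 at every stage. This holds initially. Suppose that it holds at all stages
 before a certain shortcut from $i$, and consider all the shortcuts from $i$
 up to and including this one. They go to distinct indices $j$, since a
 shortcut from $i$ to $j$ leaves nothing on the list between $i$ and $j$. Just
 before each of them was taken, we had
 \[
  d(x_i,x_j) \leq \diam E_i + d(E_i,E_j) + \diam E_j
   \leq 2L + \frac{1}{M} + 2L \leq 5L.
 \]
 By \eqref{eq-count} there are at most $M$ of these shortcuts. Each adds at
 most $L/M$ to the diameter of $E_i$, and no other move changes $E_i$. So
 after the present shortcut we still have
 $\diam E_i \leq L + M \cdot L/M = 2L$.
\end{proof}

{\em Remark:} The proof gives $\lambda = 300L^2M^2$ and $\alpha = 1/(20LM)$,
where $M \leq 2N^{5+\log_2 L}$. Thus $\lambda$ and $1/\alpha$ are polynomially
bounded in each of $L$ and $N$ when the other is fixed. By comparison, the gap
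produced by \cite[Lemma 3.1]{Mackay} is $\frac12 (5L)^{-M'}$, where $M'$ is a
packing number like $M$, so the constants obtained there are exponential in
$M'$.

\begin{thebibliography}{9}

\bibitem{BK}
M.~Bonk and B.~Kleiner, \emph{Quasi-hyperbolic planes in hyperbolic groups},
Proc. Amer. Math. Soc. \textbf{133} (2005), no.~9, 2491--2494.

\bibitem{HY}
J.~G. Hocking and G.~S. Young, \emph{Topology}, 2nd ed., Dover, New York,
1988.

\bibitem{Mackay}
J.~M. Mackay, \emph{Existence of quasi-arcs}, Proc. Amer. Math. Soc.
\textbf{136} (2008), no.~11, 3975--3981; arXiv:0708.0824.

\bibitem{MackayCircles}
J.~M. Mackay, \emph{Quasi-circles through prescribed points},
arXiv:1210.5119.

\bibitem{Rajala}
T.~Rajala, \emph{Approximation by uniform domains in doubling quasiconvex
metric spaces}, arXiv:2001.01514.

\bibitem{Tukia}
P.~Tukia, \emph{Spaces and arcs of bounded turning}, Michigan Math. J.
\textbf{43} (1996), no.~3, 559--584.

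\bibitem{Wildrick}
K.~Wildrick, \emph{Quasisymmetric structures on surfaces}, arXiv:0709.0795.

\end{thebibliography}

\end{document}
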